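\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,vmargin={3cm,3cm},hmargin={2.5cm,2.5cm}]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\tc}{\mathsf{t}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\Ht}{\mathsf{Height}}
\newcommand{\eps}{\varepsilon}
\title{\textsc{Slicing Boltzmann planar maps at heights:\\ universality \& optimal topology}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Bertoin, Curien and Kortchemski proved that the lengths of the cycles at heights of a Boltzmann triangulation with a large boundary converge, in the space of cube-summable sequences, to a self-similar growth-fragmentation. We obtain the same limit for the graph distance on every generic critical Boltzmann planar map, bipartite or not, with an explicit time constant. For these maps and for the original triangulations, the convergence holds in $\ell_\gamma$ for all $\gamma>3/2$, and this range is optimal. We also prove the tail bound with exponent $6$ for the height which was conjectured by the same authors. Heights are recovered from the peeling exploration as the compensator of the expected distance to a marked vertex.
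\end{abstract}

\section{Introduction}

A random planar map with a boundary can be cut along the level lines of the distance to its boundary. For critical Boltzmann triangulations of the $p$-gon, Bertoin, Curien and Kortchemski \cite{BCK} showed that the lengths of the resulting cycles converge to a growth-fragmentation $\X$, as a process with values in $\ell_3$. They predicted the same behaviour for all regular critical Boltzmann maps \cite[Section 5.4]{BCK}, and made a conjecture on the tail of the height \cite[Conjecture 1]{BCK}. In this work we prove the prediction, for the graph distance and under a weaker moment assumption. We also prove the conjecture, and determine the spaces $\ell_\gamma$ in which the convergence holds.

We first describe the maps. A map of \emph{perimeter} $p$ is a finite rooted planar map whose external face, on the right of the root edge, has degree $p$. This face need not be simple, and the map reduced to a vertex has perimeter $0$. Fix nonnegative weights $\q=(q_k)_{k\ge1}$, with $q_k>0$ for some $k\ge3$. The weight of a map is the product of the $q_{\deg f}$ over its inner faces $f$. We write $W^{(p)}$ for the total weight of the maps of perimeter $p$, and $\P^{(p)}$ for the normalized measure. We call $\q$ \emph{bipartite} if $q_k=0$ for odd $k$. In that case all perimeters are implicitly even.

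We assume throughout that $\q$ is \emph{generic critical}. This means that it is admissible and critical in the usual sense (see Section~\ref{sec:enum}), and that
\begin{equation}\label{eq:generic}
\sum_{k\ge1}k^{3/2}q_kc^k<\infty,\qquad\text{where } c=S+2\sqrt R
\end{equation}
and $R,S$ are the generating functions of mobiles. Condition \eqref{eq:generic} says that the degree of a typical face has a finite variance. It holds for the regular critical sequences of \cite{MM,Mie,Bud}, for which this degree has exponential moments, and in particular for critical $k$-angulations, $k\ge3$.

The \emph{height} $H(v)$ of a vertex is its graph distance to the external face, and $\Ht$ is the largest height. Remove the vertices of height less than $r$ and the edges incident to them. Each remaining component has one face containing the original external face. We call the contour of this face a \emph{cycle at height $r$}, and let $\LL^{(p)}(r)=(L_1(r),L_2(r),\dots)$ be the lengths of these cycles under $\P^{(p)}$, in nonincreasing order.

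We also consider the model of \cite{BCK}, called here the \emph{triangulation model}: critical Boltzmann type I triangulations of the simple $p$-gon. For this model, $\LL^{(p)}(r)$ has the meaning given there and lists the perimeters of the holes of the ball of radius $r$.

\paragraph{Main results.} Let $\xi$ be the spectrally negative L\'evy process with Laplace exponent
$$\Psi(q)=-\frac83q+\int_{1/2}^1\big(x^q-1+q(1-x)\big)\big(x(1-x)\big)^{-5/2}\dd x .$$
Let $X$ and $\widetilde X$ be its Lamperti transforms with indices $-1/2$ and $-3/2$, so that
\begin{equation}\label{eq:lamperti}
\widetilde X(t)=X\Big(\int_0^t\frac{\dd s}{\widetilde X(s)}\Big).
\end{equation}
Start with one cell whose size evolves as $X$ from $1$. Each jump $-y$ of a cell creates a daughter cell, which evolves independently as $X$ from $y$. The growth-fragmentation $\X(t)$ is the ranked sequence of the sizes of the cells at time $t$; see \cite{Ber,BCK}. For $1\le\gamma\le\infty$, let $\ell^\downarrow_\gamma$ be the set of nonincreasing null sequences with finite $\ell_\gamma$ norm. Finally, set
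$$\vv=\frac{3}{\sigma\sqrt{2\pi}}\quad\text{with}\quad\sigma^2=\frac{2\sqrt R}{S+2\sqrt R},\qquad\text{and}\qquad \vv=\frac3{2\sqrt\pi}\ \text{ for the triangulation model.}$$

\begin{theorem}\label{thm:main}
Consider Boltzmann maps with generic critical weights, or the triangulation model. For every $\gamma>3/2$,
$$\Big(\frac1p\,\LL^{(p)}\big(\lfloor r\sqrt p\rfloor\big);\ r\ge0\Big)\quad\xrightarrow[p\to\infty]{(d)}\quad\big(\X(\vv r);\ r\ge0\big)$$
in the space of c\`adl\`ag paths with values in $\ell^\downarrow_\gamma$, for the Skorokhod $J_1$ topology.
\end{theorem}

For bipartite weights we have $S=0$, so that $\vv=3/\sqrt{2\pi}$ does not depend on $\q$.

The range of $\gamma$ cannot be enlarged. Indeed, for almost every $t$, the number of terms of $\X(t)$ larger than $\eps$, multiplied by $\eps^{3/2}$, converges as $\eps\to0$ to a positive constant times the density at $t$ of the area measure of $\X$ (Ged \cite[Theorem 2]{Ged}; see also \cite{LGR}). The total area is positive, so $\X$ does not take its values in $\ell^\downarrow_{3/2}$. Our proof shows in passing that $\X$ is c\`adl\`ag in $\ell_\gamma^\downarrow$ for all $\gamma>3/2$; this is stated in \cite{BCK} for $\gamma>2$.

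\begin{theorem}\label{thm:height}
In each of these models there is a constant $C$ such that, for all $p,r\ge1$,
$$\P^{(p)}(\Ht\ge r)\le C\,p^3r^{-6}.$$
\end{theorem}

For the triangulation model this is Conjecture 1 of \cite{BCK}. The exponent is sharp by Theorem~\ref{thm:main}, because the extinction time of $\X$ has a tail of order $t^{-6}$ \cite[Corollary 4.5]{BBCK}.

Let us discuss earlier work. Bertoin, Budd, Curien and Kortchemski \cite{BBCK} extended the theorem of \cite{BCK} to bipartite maps with large faces, sliced according to the \emph{dual} distance, and found other growth-fragmentations in the limit. Le Gall and Riera \cite{LGR} constructed $\X$ inside the Brownian disk and deduced the continuous analogue of Theorem~\ref{thm:height}; they also pointed out that \cite{BCK} should extend to other maps. Bertoin, Curien and Riera \cite{BCR} proved general invariance principles for Galton--Watson trees with integer types. In the discrete models of \cite{BCK,BBCK}, the lengths of the cycles at successive heights form a Markov branching process. For the graph distance with general faces they do not, since a cycle at height $r$ usually contains vertices of larger height. We know of no previous limit theorem for $\LL^{(p)}$ in that setting.

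\paragraph{Heights as a compensator.} We keep the general plan of \cite{BCK}: explore the map by layers, follow the locally largest cycle, and cut off the small cycles. The delicate point is to convert peeling steps into heights. In \cite{CLGpeel,BCK} this is done by counting the steps needed to turn around one layer, and we replace this count by a martingale argument. Mark a vertex and follow the hole containing it. The current height plus the expected remaining distance to the vertex is a martingale. This expected distance is close to an explicit function $\phi$ of the perimeter, of order its square root. The current height must therefore be close to the compensator of $-\phi$, which involves perimeters only.

\paragraph{Small cycles.} The martingales of \cite{BCK} involve squares and cubes of lengths, and do not control $\ell_\gamma$ norms for $\gamma<2$. To go further, we show that the volume of the map is evenly spread among heights at all scales. A cycle of length $k$ typically carries $k^2$ vertices in a band of $\sqrt k$ heights. Hence no height can have many more than $(p/k)^{3/2}$ cycles of length about $k$.

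\medskip
Section~\ref{sec:peel} sets up the exploration. Section~\ref{sec:typical} studies the height of a marked vertex, and Section~\ref{sec:macro} proves the convergence in $\ell^\downarrow_\infty$. These three sections concern generic critical weights. Section~\ref{sec:proofs} completes the proofs for all the models. Constants $C$ may depend on the model and on the exponents under consideration, and $\asymp$ denotes two-sided bounds with such constants.

\section{Branching peeling exploration of Boltzmann maps}\label{sec:peel}

\subsection{Enumeration}\label{sec:enum}

Let $W^{(\ell)}_\bullet$ be the total weight of the \emph{pointed} maps of perimeter $\ell$, that is, maps with a marked vertex $v$. The sequence $\q$ is \emph{admissible} if these numbers are finite. A \emph{path} is a finite sequence of integers with increments in $\{-1,0,1\}$. We use the following form of the bijection with mobiles \cite{BDG}, \cite[Section 2]{BG}.

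There are nondecreasing sequences $(R_m)_{m\in\Z}$ and $(S_m)_{m\in\Z}$, with $R_m=0$ for $m\le0$ and $S_m=0$ for $m<0$, and with finite limits $R,S$, which have the following properties. Give a path the weight $R_m$ per step from $m$ to $m-1$ and $S_m$ per step from $m$ to $m$. Let $Z_{i,j}(n)$ be the total weight of the $n$-step paths from $i$ to $j$.
\begin{itemize}
\item[(a)] For $m\ge1$ and $m\ge0$ respectively,
\begin{equation}\label{eq:RS}
R_m=1+\sum_kq_kZ_{m,m-1}(k-1),\qquad S_m=\sum_kq_kZ_{m,m}(k-1).
\end{equation}
\item[(b)] Let $B$ be an $\ell$-step path from $0$ to $0$. The weight of $n+B$ is the total weight of the pointed maps of perimeter $\ell$ in which the distances from $v$ to the successive external corners are given by $n'+B$ for some $n'\le n$.
\end{itemize}
If every unmarked vertex receives an extra weight $x$, the term $1$ in \eqref{eq:RS} becomes $x$. We have $S=0$ if and only if $\q$ is bipartite.

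Letting $n\to\infty$ in (b) shows that, for a pointed Boltzmann map, $B$ is a bridge of the walk with steps $\pm1$ of probability $\sqrt R/c$ each and $0$ of probability $S/c$. The variance of these steps is $\sigma^2$.

We read \eqref{eq:RS} as the equation of a branching random walk on $\frac12\Z$. Give paths the limiting weights $R$ and $S$.
\begin{itemize}
\item An individual at $m-\frac12$ has type $R$. It is childless with probability $1/R$. Otherwise it picks a \emph{degree} $k$ and a $(k-1)$-step path from $m$ to $m-1$, each choice having probability $q_k/R$ times the weight of the path.
\item An individual at $m$ has type $S$. It picks $k$ and a $(k-1)$-step path from $m$ to $m$, with probability $q_k/S$ times the weight of the path. This type is absent in the bipartite case.
\end{itemize}
The children sit at the mid-heights of the down steps and level steps of the path. By reflection and time reversal, their displacements are symmetric in law. Each type has at least two children with positive probability, and the mean matrix $M$ of the types is irreducible.

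The sequence $\q$ is \emph{critical} if $M$ has spectral radius $1$. The population then dies out almost surely. The degree $k$ is picked with probability $O(q_kc^kk^{-1/2})$, so it has a finite second moment by \eqref{eq:generic}.

Set $w(\ell)=c^{-\ell}W^{(\ell)}$, $w_\bullet(\ell)=c^{-\ell}W_\bullet^{(\ell)}$, and let $g(\ell)=w_\bullet(\ell)/w(\ell)$ be the mean number of vertices under $\P^{(\ell)}$. Let $d=2$ in the bipartite case and $d=1$ otherwise. The next estimates are classical, and we include the short argument to cover \eqref{eq:generic}.

\begin{lemma}\label{lem:w}
As $\ell\to\infty$, we have $w_\bullet(\ell)\sim d/(\sigma\sqrt{2\pi\ell})$, and $\ell^{5/2}w(\ell)$ has a positive finite limit. In particular $g(\ell)\asymp\ell^2$.
\end{lemma}

\begin{proof}
The number $w_\bullet(\ell)$ is the return probability of the above walk, so the first claim is the local limit theorem.

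Now use the vertex weight $x\le1$. The vector $\epsilon=(1-R(x)/R,\,1-S(x)/S)$, without its second coordinate in the bipartite case, tends to $0$ as $x\to1$. It satisfies
$$\epsilon=M\epsilon-Q(\epsilon)+o(|\epsilon|^2)+(1-x)(1/R,0),$$
where $Q$ is quadratic, with nonnegative coefficients which are not all zero. Thus $\epsilon$ is asymptotically parallel to the right Perron vector of $M$. Multiplying by the left Perron vector shows that $|\epsilon|/\sqrt{1-x}$ has a positive finite limit. The same is then true of $(c-c(x))/\sqrt{1-x}$, where $c(x)=S(x)+2\sqrt{R(x)}$. Since $W^{(\ell)}=\int_0^1W_\bullet^{(\ell)}(x)\dd x$, the local limit theorem and Laplace's method show that $\ell^2W^{(\ell)}/W_\bullet^{(\ell)}$ has a positive finite limit.
\end{proof}

\subsection{Peeling by layers for the graph distance}

We use Budd's edge-peeling \cite{Bud}, written as Tutte's deletion of edges. An exploration of balls for the graph distance in this framework appears in \cite{CM}. Here we also keep track of the information that it carries.

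A \emph{state} $\lambda$ of perimeter $|\lambda|=\ell\ge1$ is a labelling of $\Z/\ell\Z$ by elements of $\{h,h+1,\infty\}$. The smallest label $h=h(\lambda)$ is an integer, called the \emph{level}. A state of perimeter $0$ is a single integer label. Let $\gap(\lambda)$ be the largest number of consecutive infinite labels. Under $\P_\lambda$, we take a map with law $\P^{(\ell)}$, put the labels on its external corners $c_j$, and define heights by
$$H(v)=\min_j\big(\lambda_j+d_{\rm gr}(c_j,v)\big).$$
When all labels are $0$, this is the distance to the boundary.

To perform a peeling step, choose by a fixed rule a corner $c_j$ with label $h$, and let $e$ be the edge from $c_j$ to $c_{j+1}$. Replace $\lambda_{j+1}$ by $\min(\lambda_{j+1},h+1)$ and delete $e$. There are two cases:
\begin{itemize}
\item $e$ was incident to an inner face of degree $k$, and we get one map of perimeter $\ell+k-2$;
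\item $e$ was an isthmus, and we get two maps of perimeters $i$ and $\ell-2-i$.
\end{itemize}
Corners which merge receive the minimum of their labels. In the first case, the $(k-2)_+$ new corners receive the label $\infty$.

Iterating on every map of positive perimeter produces a finite tree $\mathcal T$, whose nodes are called \emph{holes}. A hole $x$ has a state, a perimeter $|x|$ and a level $h(x)$. The holes of perimeter $0$ are the vertices of the map, and their levels are their heights.

\begin{lemma}\label{lem:layers}
A peeling step does not change the function $H$. The children have level $h$ or $h+1$. Their gap is at most that of the parent, or $k-2$ if a face of degree $k$ is revealed and this is larger. Starting from zero labels, the first holes of level $r$ along the branches of $\mathcal T$ are the components of the submap induced by $\{H\ge r\}$.
\end{lemma}

\begin{proof}
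The new labels are upper bounds for the heights, so $H$ cannot decrease. An optimal path which uses $e$ can be restarted after its last use of $e$, from $c_j$ or $c_{j+1}$, at no extra cost. So $H$ is unchanged.

Every child contains a corner coming from $c_j$ or $c_{j+1}$. These corners have labels at most $h+1$, and they separate any runs of infinite labels brought together by the step. This gives the claims on levels and gaps.

Finally, stop each branch when its level reaches $r$. Every deleted edge has an endpoint of height less than $r$. What remains consists of isolated vertices of height less than $r$, and of holes of level $r$, in which all heights are at least $r$.
\end{proof}

We call these first holes of level $r$ the \emph{holes at height $r$}.

\subsection{Transitions and two martingales}

Tutte's decomposition is a bijection and the weights are multiplicative. Hence, given the states of the children, the maps inside them are independent Boltzmann maps, and $\mathcal T$ is a branching process whose types are the states. Following \cite{Bud}, set
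$$\nu(k)=q_{k+2}c^k\quad(k\ge-1),\qquad\nu(-2-j)=2c^{-2}w(j)\quad(j\ge0),\qquad\bar\nu(\ell)=\nu\big((-\infty,-\ell]\big).$$
From perimeter $\ell\ge1$, a face of degree $k+2$ is revealed with probability $\nu(k)w(\ell+k)/w(\ell)$. The splitting $(i,\ell-2-i)$ has probability $c^{-2}w(i)w(\ell-2-i)/w(\ell)$. Therefore
\begin{equation}\label{eq:mean}
\E_\lambda\big[\#\{\text{children of perimeter }j\}\big]=\nu(j-\ell)\frac{w(j)}{w(\ell)} .
\end{equation}

Let $\P^\bullet_\lambda$ be the law of the pointed Boltzmann map with labels $\lambda$. Under this law, let $\lambda(n)$ be the state of the hole of generation $n$ containing $v$, kept constant once the perimeter is $0$. Write $L_n$ for its perimeter and $h_n$ for its level. Given the past, the map in this hole has law $\P^\bullet_{\lambda(n)}$, and
\begin{equation}\label{eq:pointed}
\E^\bullet_\lambda[F(\lambda(1))]=\E_\lambda\Big[\sum_{x\text{ child}}\frac{g(|x|)}{g(\ell)}F(x)\Big].
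\end{equation}
In particular $(L_n)$ jumps from $\ell\geq1$ to $j\geq 0$ with probability $\nu(j-\ell)w_\bullet(j)/w_\bullet(\ell)$.

\begin{lemma}\label{lem:nu}
The measure $\nu$ is a centered probability measure, $\sum_{k>0}k^{3/2}\nu(k)<\infty$, and $\bar\nu(\ell)\sim\frac23\tc\,\ell^{-3/2}$ for some $\tc>0$.
\end{lemma}

\begin{proof}
The tail estimates follow from \eqref{eq:generic} and Lemma~\ref{lem:w}. The transition probabilities from $\ell$ add up to $1$, and dominated convergence as $\ell\to\infty$ gives $\nu(\Z)=1$.

Since $(L_n)$ reaches $0$ almost surely, $w_\bullet(\ell)$ is the probability that $-\ell$ is a strict descending ladder height of the $\nu$-walk. If the mean of $\nu$ were positive, these probabilities would be summable. If it were negative, they would have a positive limit by the renewal theorem. Both contradict Lemma~\ref{lem:w}.
\end{proof}

A \emph{line} is the set of holes obtained by stopping each branch at a stopping time of its sequence of states. By \eqref{eq:mean}, the expected sum of $1/w(|x|)$ over the children of positive perimeter is $(1-\bar\nu(\ell))/w(\ell)$. Now $1/w(\ell)\asymp\ell^{5/2}$ and $\bar\nu(\ell)/w(\ell)\asymp\ell$. Thus, for every line $\mathcal L$,
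\begin{equation}\label{eq:super}
\E_\lambda\Big[\sum_{x\in\mathcal L}|x|^{5/2}\Big]\le C\ell^{5/2},\qquad \E_\lambda\Big[\sum_{x\in\mathcal T}|x|\Big]\le C\ell^{5/2}.
\end{equation}
In particular, some hole has perimeter larger than $N$ with probability at most $C(\ell/N)^{5/2}$. Counting vertices also gives $\E_\lambda[\sum_{x\in\mathcal L}|x|^2]\le C\ell^2$.

The same identity gives a martingale under $\P_\lambda^\bullet$. Set $\phi(0)=0$ and, for $\ell\ge1$,
$$\phi(\ell)=\frac d{2w_\bullet(\ell)}\sim\sigma\sqrt{\pi\ell/2}.$$
Then
\begin{equation}\label{eq:mart}
\phi(L_n)+A_n\quad\text{is a martingale, where}\quad A_n=\sum_{i<n}\bar\nu(L_i)\phi(L_i).
\end{equation}
Since $\bar\nu(\ell)\phi(\ell)\sim\tc/(\vv\ell)$, we also get
\begin{equation}\label{eq:green}
\E^\bullet_\lambda\Big[\sum_{n:\,L_n\ge1}\frac1{L_n}\Big]\le C\,\E^\bullet_\lambda[A_\infty]\le C\sqrt\ell .
\end{equation}

\section{The height of a marked vertex}\label{sec:typical}

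\subsection{The two-point function}

Define $u$ on $\frac12\Z$ by $u(m-\frac12)=1-R_m/R$ and $u(m)=1-S_m/S$, only half-integers being used in the bipartite case. Let $b(y)=2$ in the bipartite case. Otherwise, let $b(y)=1$ if $y$ has type $R$, and $b(y)=\sqrt R/S$ if it has type $S$.

\begin{proposition}\label{prop:two}
We have $u(y)\sim b(y)\,y^{-2}$ as $y\to\infty$.
\end{proposition}

Tails of this kind are familiar for critical branching random walks \cite{LS}. We give a direct proof which covers both types under \eqref{eq:generic}. The comparison function below is a rational version of the explicit solutions of \cite{BG}.

\begin{proof}
For $f$ with values in $[0,1]$, set $\T f(y)=\E[1-\prod_i(1-f(y_i))]$, where the $y_i$ are the children of an individual at $y$. Write $\T=\sum_k\T_k$, where $\T_k$ is the contribution of the degree $k$. By \eqref{eq:RS}, $u=\T u$ on $[0,\infty)$. Moreover $u=1$ on $(-\infty,0)$, and $u\to0$ at infinity.

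Set $u^*(y)=b(y)/(y+\frac12)^2$ for type $R$, and $u^*(y)=b(y)/(y(y+1))$ for type $S$. We first show that there are numbers $\alpha_k$, with $\sum_k\alpha_k=1$, such that for each fixed $k$
\begin{equation}\label{eq:soliton}
\T_ku^*(y)=\alpha_ku^*(y)+o(y^{-4}).
\end{equation}

In the bipartite case, a degree $2n$ gives $n$ children. The displacement of the $j$-th one is $\Gamma_j-j+1$, where $\Gamma_j$ is the number of up steps before the $j$-th down step. This variable is beta-binomial with parameters $(n-1;\,j,\,n+1-j)$. The means and variances of these laws show that the expected sum of the squared displacements is $n(n-1)/3$. With $z=y+\frac12$ and by symmetry of the displacements,
$$\E\Big[1-\prod_i(1-u^*(y_i))\ \Big|\ \text{degree }2n\Big]=\frac{2n}{z^2}+\frac{6}{z^4}\cdot\frac{n(n-1)}3-\binom n2\frac4{z^4}+o(z^{-4})=n\,u^*(y)+o(y^{-4}).$$
This is \eqref{eq:soliton}, and $\sum_k\alpha_k$ is the mean number of children.

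In the non-bipartite case, let $J$ and $J^*$ be the symmetric tridiagonal matrices with
$$J_{m,m}=S,\qquad J_{m,m-1}=\sqrt R,\qquad J^*_{m,m}=S-\frac{\sqrt R}{m(m+1)},\qquad J^*_{m,m-1}=\sqrt{R(1-m^{-2})}.$$
Only entries with large indices will matter. Define $(\Delta f)_m=(mf_{m+1}-(m+1)f_m)/\sqrt{m(m+1)}$. Then $c-J=\sqrt R\,\Delta^{\top}\Delta$ and $c-J^*=\sqrt R\,\Delta\Delta^{\top}$. Let $P(x)=x^{k-1}$ and $\widetilde P(x)=\sqrt R\,(P(c)-P(x))/(c-x)$. We get
$$P(J)=P(c)-\Delta^\top\Delta\,\widetilde P(J),\qquad P(J^*)=P(c)-\Delta\widetilde P(J)\Delta^\top .$$
The matrix $\widetilde P(J)$ is constant along diagonals. Comparing entries gives, for large $m$,
$$P(J^*)_{m,m}=P(J)_{0,0}-\frac{\widetilde P(J)_{0,0}}{m(m+1)},\qquad \sqrt{1-m^{-2}}\,P(J^*)_{m,m-1}=P(J)_{1,0}-\frac{\widetilde P(J)_{0,0}}{m^2}.$$
For the path weights associated with $u^*$, the two left-hand sides are $Z_{m,m}(k-1)$ and $Z_{m,m-1}(k-1)/\sqrt R$. Hence $\T_ku^*=\alpha_ku^*$ for large $y$ of either type, with $\alpha_k=q_k\widetilde P(J)_{0,0}/\sqrt R$. At leading order this shows that $Mb=(\sum_k\alpha_k)b$. Since $b$ is positive, criticality gives $\sum_k\alpha_k=1$.

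Now fix $\vartheta>0$. Let $f=\min(1,\vartheta u^*)$ on $[1,\infty)$ and $f=1$ elsewhere. For fixed $k$, \eqref{eq:soliton} gives
$$y^4\big(\T_kf-\alpha_kf\big)(y)=-\vartheta(\vartheta-1)\,\E\Big[\sum_{i<j}b(y_i)b(y_j);\ \text{degree }k\Big]+o(1).$$
We claim that, for large $y$ and all $k$, the left-hand side is at most $Ck^2\,\P(\text{degree }k)$ in absolute value. Given the degree, there are at most $k$ children, and the largest displacement has fourth moment $O(k^2)$, being bounded by the range of a bridge. On the event that all displacements are at most $y/2$, expand $f$ to second order and use the symmetry to cancel the first-order term. The error is $O(k^2y^{-4})$. The complementary event has probability $O(\min(1,k^2y^{-4}))$, and it contributes at most $C(1+ky^{-2})$ times this probability, which is again $O(k^2y^{-4})$. This proves the claim.

By dominated convergence, there is $y_0$ such that on $[y_0,\infty)$ we have $\T f\le f$ if $\vartheta>1$, and $\T f\ge f$ if $\vartheta<1$.

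We conclude by comparison. Suppose that $f_1\le\T f_1$ and $f_2\ge\T f_2$ on a half-line, and that $f_1\le f_2$ off it. Iterate $n$ times, freezing the individuals which leave the half-line. Then $f_1-f_2$ is at most the probability that generation $n$ is nonempty, so $f_1\le f_2$. If $\vartheta>1$, apply this on $[y_0,\infty)$ to $u(\cdot+n)$ and $f$, with an integer $n$ so large that $\sup_{y\ge n}u\le\inf_{y<y_0}f$. If $\vartheta<1$, apply it on $[0,\infty)$ to $f(\cdot+n)$ and $u$, with $n\ge y_0$. Finally, let $\vartheta\to1$.
\end{proof}

\subsection{Distance to the boundary}

Under $\P^\bullet_\lambda$, let $D$ be the graph distance from $v$ to the external face. The distance from $v$ to $c_j$ is $D+B_j-\min B$, so
\begin{equation}\label{eq:Xi}
H(v)-h=D+\Xi,\qquad\text{where}\quad\Xi=\min_j\big(\lambda_j-h+B_j-\min B\big)\in[0,\max B-\min B].
\end{equation}
Note that $\Xi$ is a function of $\lambda$ and $B$. Let $y_j$ be the mid-heights of the down and level steps of $B$. By (b), for integers $t\ge0$,
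\begin{equation}\label{eq:product}
\P^\bullet_\lambda(D\le t\mid B)=\prod_j\big(1-u(t+y_j-\min B)\big).
\end{equation}
Proposition~\ref{prop:two} and a union bound give $\P^\bullet_\lambda(D\ge t)\le C\ell/t^2$. The range of $B$ has second moment $O(\ell)$. Hence, for all states,
\begin{equation}\label{eq:tail}
\P^\bullet_\lambda\big(H(v)-h\ge t\big)\le C\,\ell\,t^{-2}.
\end{equation}

As $\ell\to\infty$, the path $B/(\sigma\sqrt\ell)$, with time rescaled by $\ell$, converges to a standard Brownian bridge $\mathbf b$. Count the weight $b(y_j)$ for a down or level step, and $0$ for an up step. The mean weight of a step of the walk is $\sigma^2$ in both the bipartite and non-bipartite cases. By the law of large numbers, \eqref{eq:product} and Proposition~\ref{prop:two}, we have, jointly with the convergence of $B$,
\begin{equation}\label{eq:F}
\P^\bullet_\lambda\big(D\le t\sigma\sqrt\ell\mid B\big)\longrightarrow F(t):=\exp\Big(-\int_0^1\frac{\dd s}{(t+\mathbf b_s-\min\mathbf b)^2}\Big),\qquad t>0.
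\end{equation}
We set $F=0$ on $(-\infty,0]$. The mean of $F$ is the limiting law of the distance to the boundary, which was computed for quadrangulations in \cite{BG2}. We rederive it in the form that we need.

\begin{lemma}\label{lem:F}
We have $\E[F(t)]\le3t^2$ and $\int_0^\infty(1-\E[F(t)])\dd t=\sqrt{\pi/2}$. Moreover $F'(t)\le C/t$, and $\E[(1+\omega)\sup F']<\infty$, where $\omega=\max\mathbf b-\min\mathbf b$.
\end{lemma}

\begin{proof}
By Vervaat's transform, we may replace $\mathbf b-\min\mathbf b$ by a normalized Brownian excursion. The function $G(y)=e^{-y\sqrt{2\mu}}(1+1/(y\sqrt{2\mu}))$ is a decaying solution of $\frac12G''=(\mu+y^{-2})G$. The Feynman--Kac formula under It\^o's measure and scaling therefore give
$$\int_0^\infty\frac{e^{-\mu s}}{\sqrt{2\pi s^3}}\big(1-\E[F(t/\sqrt s)]\big)\dd s=-\frac{G'(t)}{G(t)}-\sqrt{2\mu}=\frac1{t(1+t\sqrt{2\mu})}.$$
Using $\int_0^\infty\frac{\sqrt z\,\dd z}{(z+a)(z+a')}=\pi/(\sqrt a+\sqrt{a'})$, this Laplace transform is inverted by
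$$1-\E[F(t)]=\frac2{\sqrt\pi}\int_0^\infty\frac{\sqrt z\,e^{-z}}{1+2t^2z}\,\dd z .$$
The first two claims follow.

Write $F=e^{-Y}$. Since $|Y'|\le2Y/t$, we have $F'(t)\le CF(t)^{3/4}/t$. As $F$ is increasing, $\sup F'\le C\int_0^\infty F(t)^{3/4}t^{-2}\dd t$. By H\"older's inequality, $\E[(1+\omega)F(t)^{3/4}]\le C\min(1,t^{3/2})$, which proves the last claim.
\end{proof}

In particular $F$ is almost surely a continuous distribution function, so \eqref{eq:F} holds uniformly in $t$. Set $\psi(\lambda)=\E^\bullet_\lambda[H(v)]-h(\lambda)$.

\begin{proposition}\label{prop:psi}
We have $0\le\psi(\lambda)\le C\sqrt{|\lambda|}$. If $|\lambda|\to\infty$ and $\gap(\lambda)/|\lambda|\to0$, then $\psi(\lambda)\sim\phi(|\lambda|)$.
\end{proposition}

\begin{proof}
The bound follows from \eqref{eq:tail}, which also gives uniform integrability. There is a finite label within $\gap(\lambda)$ steps of a minimum of $B$. Hence $\Xi/\sqrt\ell\to0$ in probability, by tightness of the rescaled bridge. We conclude with \eqref{eq:Xi}, \eqref{eq:F} and Lemma~\ref{lem:F}.
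\end{proof}

\subsection{Small intervals of heights}

\begin{proposition}\label{prop:window}
For every $\beta\in(0,1)$ there is $C$ such that, for all states of positive perimeter, all $r\in\Z$ and all $s\ge1$,
$$\P^\bullet_\lambda\big(|H(v)-r|\le s\big)\le C\big(s/\sqrt{|\lambda|}\big)^\beta.$$
\end{proposition}

\begin{proof}
Set $\varrho(\lambda)=\max(1,\sqrt{|\lambda|},|r-h(\lambda)|)$. All limits below are uniform in the pair $(\lambda,r)$.

\emph{Macroscopic intervals.} We claim that, for some constant $C$ and all $\eta>0$,
\begin{equation}\label{eq:macro}
\limsup_{\varrho\to\infty}\P^\bullet_\lambda\big(|H(v)-r|\le\eta\varrho\big)\le C\eta.
\end{equation}
We may assume $\eta<1/2$ and argue along subsequences. If $\sqrt\ell/\varrho\to0$, the probability tends to $0$ by \eqref{eq:tail}. Otherwise $\ell\to\infty$ and $\varrho/(\sigma\sqrt\ell)\to x<\infty$. Condition on $B$. By \eqref{eq:Xi} and \eqref{eq:F}, we have to bound the increment of $F$ over an interval of length $2\eta x$.
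\begin{itemize}
\item If $x\le4\omega+1/\sigma$, this increment is at most $C\eta(1+\omega)\sup F'$.
\item Otherwise $\varrho=|r-h|$, and the interval lies at distance at least $x/4$ from $0$. The increment is at most $C\eta$, because $F'(t)\le C/t$.
\end{itemize}
Lemma~\ref{lem:F} now gives \eqref{eq:macro}.

\emph{Change of scale.} Let $\varrho_n=\varrho(\lambda(n))$. For $\delta\in(0,1)$, let $\tau$ be the first $n$ with $\varrho_n\le\delta\varrho_0$. For $\eta\le\delta$, set $a(\eta)=\P^\bullet_\lambda(\tau<\infty,\ \varrho_\tau\le\eta\varrho_0)$. On this event, \eqref{eq:tail} shows that $|H(v)-r|\le C\eta\varrho_0$ with conditional probability at least $1/2$. By \eqref{eq:macro},
\begin{equation}\label{eq:a1}
\limsup_{\varrho_0\to\infty}a(\eta)\le C\eta .
\end{equation}

We also need a bound valid for all $\varrho_0$. Let $\eta\le\delta/2$. We may assume $\eta\varrho_0\ge1$, since otherwise $a(\eta)=0$. Levels change by at most $1$, so on the event above $|r-h_{\tau-1}|\le2\eta\varrho_0\le\delta\varrho_0$. This forces $L_{\tau-1}>(\delta\varrho_0)^2$, while $L_\tau\le(\eta\varrho_0)^2$. By Lemma~\ref{lem:w}, the chain jumps from $\ell$ into $[0,y]$ with probability at most $C\ell^{-2}\sqrt y$ when $1\le y\le\ell/4$. With \eqref{eq:green}, we obtain
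\begin{equation}\label{eq:a2}
a(\eta)\le\frac{C\eta\varrho_0}{(\delta\varrho_0)^2}\,\E^\bullet_\lambda\Big[\sum_{n:\,L_n\ge1}\frac1{L_n}\Big]\le\frac{C\eta}{\delta^2}.
\end{equation}
Now
$$\E^\bullet_\lambda\big[(\varrho_0/\varrho_\tau)^\beta;\ \tau<\infty\big]\le\sum_{j\ge0}(2^{j+1}/\delta)^\beta\,a(2^{-j}\delta).$$
By \eqref{eq:a1}, with \eqref{eq:a2} as domination, the upper limit of the right-hand side is at most $C\delta^{1-\beta}$. So we can fix $\delta$, and then $\varrho^*\ge1/\delta$, such that the left-hand side is at most $1$ whenever $\varrho_0\ge\varrho^*$.

\emph{Induction.} We prove that $\P^\bullet_\lambda(|H(v)-r|\le s)\le(\varrho^*s/\varrho(\lambda))^\beta$ for all states, by induction on the integer $\varrho(\lambda)^2$. This is trivial when $\varrho(\lambda)\le\varrho^*s$. Otherwise the event implies $\tau<\infty$, since the final state has perimeter $0$ and level $H(v)$. The Markov property at $\tau$ and the induction hypothesis bound its probability by
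$$\E^\bullet_\lambda\big[(\varrho^*s/\varrho_\tau)^\beta;\ \tau<\infty\big]\le(\varrho^*s/\varrho_0)^\beta.\qedhere$$
\end{proof}

\section{Scaling limit for the macroscopic cycles}\label{sec:macro}

\subsection{The locally largest cycle at given heights}

The \emph{locally largest} chain follows at each step the child with the larger perimeter, ties being broken by a fixed rule. We again write $\lambda(n),L_n,h_n$ for its states, perimeters and levels. Fix $\eps>0$, and let $T$ be the first $n$ with $L_n\le\eps p$.

\begin{proposition}\label{prop:cell}
Let $\lambda^p$ be states of level $0$, with $|\lambda^p|/p\to x>\eps$ and $\gap(\lambda^p)=o(p)$. Start $\widetilde X$ from $x$, and let $\zeta$ be its first passage time below $\eps$. For the locally largest chain under $\P_{\lambda^p}$,
$$\Big(\frac{L_{\lfloor p^{3/2}t\rfloor\wedge T}}p,\ \frac{h_{\lfloor p^{3/2}t\rfloor\wedge T}}{\sqrt p}\Big)_{t\ge0}\xrightarrow[p\to\infty]{(d)}\Big(\widetilde X(\tc t\wedge\zeta),\ \frac1\vv\int_0^{\tc t\wedge\zeta}\frac{\dd s}{\widetilde X(s)}\Big)_{t\ge0},$$
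jointly with $p^{-3/2}T\to\zeta/\tc$. Moreover $p^{-1}\max_{n\le T}\gap(\lambda(n))\to0$ in probability.
\end{proposition}

\begin{proof}
\emph{Step 1: perimeters.} We argue by absolute continuity, as suggested in \cite[Section 2.6]{BCK} and used in \cite{BBCK}. Up to time $n\wedge T$, the law of $L$ has the density
$$\frac{w(L_{n\wedge T})}{w(L_0)}\prod_{i<n\wedge T}\chi(L_i,L_{i+1})$$
with respect to the $\nu$-walk. Here $\chi(\ell,j)$ equals $1$, $\frac12$ or $0$ according as $j$ is larger than, equal to, or smaller than $\ell/2-1$. This density is bounded uniformly in $p$, since it vanishes unless $L_{n\wedge T}\ge\eps p/2-1$.

By Lemma~\ref{lem:nu}, the rescaled walk converges to $Y(\tc\,\cdot)$, where $Y$ is the centered stable process with L\'evy measure $|y|^{-5/2}\mathbf 1_{y<0}\dd y$. Almost surely, $Y$ passes below $\eps$ by a jump, and no jump divides its value by exactly $2$. So the stopped chain converges, jointly with its stopping time. The limit is the law of the stopped process $Y(\tc\,\cdot)$, weighted by (current value$/x)^{-5/2}$ and restricted to paths which never lose half of their value in one jump.

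This limit depends on the model only through $\tc$. The locally largest chain of the triangulation model has transitions of the same form, with the centered measure $\nu$ recalled in Section~\ref{sec:tri} and a bounded shift of the threshold in $\chi$. For that chain the limit is $\widetilde X(\tc\,\cdot)$, by \cite[Section 2.6]{BCK}. This identifies the limit in general.

\emph{Step 2: gaps.} In Steps 2 and 3 we consider the chain containing $v$, under $\P^\bullet_{\lambda^p}$. By Lemma~\ref{lem:nu}, we can choose $\delta_p\to0$ such that $\gap(\lambda^p)\le\delta_pp$ and
\begin{equation}\label{eq:delta}
p^{3/2}\sum_{k>\delta_pp}\nu(k)\big(1+\sqrt{k/p}\big)\longrightarrow0.
\end{equation}
Fix $K>x$. Let $T'$ be the first $n$ such that $n\ge Kp^{3/2}$, or $L_n\notin(\eps p,Kp]$, or $\gap(\lambda(n))>\delta_pp$. The gap can only exceed $\delta_pp$ through an increment $k>\delta_pp$ of the perimeter. From $\ell$, such an increment has probability at most $C\nu(k)\sqrt{\ell/(\ell+k)}$. By \eqref{eq:delta}, with probability tending to $1$ there is none before $T'$.

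Set $e_n=\psi(\lambda(n))-\phi(L_n)$. By Proposition~\ref{prop:psi}, we always have $e_n^2\le CL_n$, and $e_n=o(\sqrt p)$ uniformly over the states with perimeter at most $(K+1)p$ and gap at most $\delta_pp$. Up to time $T'$, only a last step with $k>\delta_pp$ can leave this set of states. Its contribution to $\E^\bullet[e_{T'}^2]$ is at most $C_Kp^{3/2}\sum_{k>\delta_pp}\nu(k)(p+\sqrt{pk})$. Therefore
\begin{equation}\label{eq:error}
\E^\bullet\Big[\max_{n\le T'}e_n^2\Big]=o(p).
\end{equation}

\emph{Step 3: the compensator.} The process $h_n+\psi(\lambda(n))$ is the conditional expectation of $H(v)$, hence a martingale. Subtracting \eqref{eq:mart}, we see that
$$\mathcal M_n=h_n-A_n+e_n$$
is a martingale. The process $G_n=h_n+A_n$ is nondecreasing with bounded increments, and $\E^\bullet[G_\infty]\le C\sqrt p$ by \eqref{eq:green} and Proposition~\ref{prop:psi}. For $\eta\in(0,1)$, set
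$$\tau_i=T'\wedge\inf\{n:G_n\ge i\eta\sqrt p\},\qquad m=\lceil\eta^{-3/2}\rceil .$$
Markov's inequality gives $\P^\bullet(\tau_m<T')\le C\sqrt\eta$. On the other hand,
$$|\mathcal M_{\tau_{i+1}}-\mathcal M_{\tau_i}|\le\eta\sqrt p+C+2\max_{n\le T'}|e_n|.$$
By orthogonality of martingale increments and \eqref{eq:error},
$$\E^\bullet\big[(\mathcal M_{\tau_m}-\mathcal M_0)^2\big]\le Cm\eta^2p+o(p)\le C\sqrt\eta\,p+o(p).$$
Apply Doob's inequality, and let $p\to\infty$ and then $\eta\to0$. We obtain
\begin{equation}\label{eq:hA}
p^{-1/2}\max_{n\le T'}|h_n-A_n|\longrightarrow0\quad\text{in probability.}
\end{equation}

\emph{Step 4: conclusion.} By \eqref{eq:pointed}, a sequence of states stopped at $T'$ has, for the locally largest chain, at most $g(L_0)/g(L_{T'})$ times the probability that it has under $\P^\bullet$. This ratio is bounded on locally largest paths, since they satisfy $L_{T'}\ge\eps p/2-1$. So \eqref{eq:hA} and the control of the gaps hold for the locally largest chain too. By Step 1, for this chain $T'=T$ with probability close to $1$ when $K$ and $p$ are large. Finally, $\bar\nu(\ell)\phi(\ell)\sim\tc/(\vv\ell)$, so $A_n/\sqrt p$ is a Riemann sum for the integral in the statement.
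\end{proof}

\subsection{Cutoff and convergence in the supremum norm}

\begin{proposition}\label{prop:sup}
The convergence of Theorem~\ref{thm:main} holds in $\ell^\downarrow_\infty$.
\end{proposition}

\begin{proof}
We follow the cutoff method of \cite[Sections 3 and 4]{BCK}. Fix $\eps<1$, and freeze each branch of $\mathcal T$ as soon as its perimeter is at most $\eps p$. Let $\LL^{(p),\eps}(r)$ list the perimeters of the holes at height $r$ which are neither frozen nor descendants of frozen holes. These holes are organized in cells. The first cell is the locally largest chain before time $T$, and each sibling of one of its holes starts a new cell if its perimeter exceeds $\eps p$. Define $\X^\eps$ in the same way, by killing each cell when it goes below $\eps$ and discarding the daughters born smaller than $\eps$ or after that time.

If $\mathcal X_u$ denotes the size of the cell $u$ in the untruncated continuous system, then
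$$\sum_u\sup_t\mathcal X_u(t)^{5/2}<\infty\quad\text{almost surely}$$
by \cite[Corollary 4]{Ber}; see also \cite[Section 4.4]{BCK}. So $\X^\eps$ involves finitely many cells. Each cell is absorbed continuously at $0$, and hence $\sup_t\|\X^\eps(t)-\X(t)\|_\infty\to0$ almost surely as $\eps\to0$.

Consider the first discrete cell. In Proposition~\ref{prop:cell}, the limiting level is continuous and strictly increasing up to time $\zeta/\tc$. We can therefore invert it and compose \cite[Chapter 13]{Whi}. By \eqref{eq:lamperti}, the rescaled perimeter of the cell at height $\lfloor r\sqrt p\rfloor$ converges in the $J_1$ sense to $X(\vv r)$, killed below $\eps$.

Almost surely no jump of $X$ has size exactly $\eps$. So the number, birth heights and initial perimeters of the daughter cells converge jointly with this process. By Lemma~\ref{lem:layers} and Proposition~\ref{prop:cell}, their gaps are $o(p)$, and that proposition applies to them in turn. By the branching property and induction on generations, the whole finite system of cells converges, each coordinate in the $J_1$ sense.

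The cells are conditionally independent and have no fixed jump times. Hence two limiting cells jump together only when one gives birth to the other. In the discrete system, a splitting at level $h$ produces both corresponding jumps at the same height $h+1$. By \cite[Proposition VI.2.2]{JS}, the vector of cell sizes converges in the $J_1$ sense. Ranking is $1$-Lipschitz for the supremum norm, so the rescaled process $\LL^{(p),\eps}$ converges to $\X^\eps(\vv\,\cdot)$.

It remains to remove the cutoff. The frozen holes form a line $\mathcal L$. By \eqref{eq:super} and the two remarks following it, the probability that one of them, or one of their descendants, has perimeter larger than $\delta p$ is at most
$$\frac{C}{(\delta p)^{5/2}}\,\E\Big[\sum_{x\in\mathcal L}|x|^{5/2}\Big]\le\frac{C\sqrt{\eps p}}{(\delta p)^{5/2}}\,\E\Big[\sum_{x\in\mathcal L}|x|^2\Big]\le C\sqrt\eps\,\delta^{-5/2}.$$
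Outside this event, $\sup_r\|\LL^{(p)}(r)-\LL^{(p),\eps}(r)\|_\infty\le\delta p$. Letting $\eps\to0$ completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:height}}\label{sec:proofs}

Say that a step \emph{records} a vertex when it creates the corresponding hole of perimeter $0$. Let $V(I)$ be the number of recorded vertices with height in $I$. The rest of the proof uses only the branching structure of the holes with their levels, the bounds \eqref{eq:super}, and the following properties of a state of perimeter $\ell\ge1$ and level $h$.
\begin{itemize}
\item[(P1)] There are at most two children, each of perimeter at most $\ell$ when there are two. The probability of having two children, the smaller one of perimeter $j\ge1$, is at most $Cj^{-5/2}$.
\item[(P2)] A step records at most two vertices, and when it records one, the children have perimeter at most $\ell+1$. The vertices recorded in the whole tree have height at least $h$, and their expected number is $g(\ell)\asymp\ell^2$.
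\item[(P3)] $\E_\lambda[V([h+r,\infty))]\le C\ell^3r^{-2}$ for $r\ge1$.
\item[(P4)] For $\beta\in(0,1)$ and every interval $I$ of length $s\ge1$, we have $\E_\lambda[V(I)]\le Cs^\beta\ell^{2-\beta/2}$.
\end{itemize}
For generic critical weights, (P1) and (P2) follow from Section~\ref{sec:peel}. Since $\E_\lambda[V(I)]=g(\ell)\P_\lambda^\bullet(H(v)\in I)$, properties (P3) and (P4) are \eqref{eq:tail} and Proposition~\ref{prop:window}.

\subsection{The triangulation model}\label{sec:tri}

We check the same properties for the peeling by layers of \cite[Sections 2.4 and 3.1]{BCK}. A state is now a cycle labelled by the heights of its vertices, which lie in $\{h,h+1\}$. A step does one of three things:
\begin{itemize}
\item it discovers an inner vertex, which we record, and gives a cycle of length $\ell+1$;
\item it gives two cycles of lengths $j$ and $\ell+1-j$;
\item it closes a $2$-gon.
\end{itemize}
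Let $Z(\ell)$ be the partition function of \cite{BCK}. Then \eqref{eq:mean} holds for $j\ge1$, with
$$w(\ell)=12^{-\ell}Z(\ell)\asymp\ell^{-5/2},\qquad\nu(1)=1/\sqrt3,\qquad\nu(-k)=2\cdot12^{-k}Z(k+1)\quad(k\ge0).$$
This $\nu$ is a centered probability measure, with $\tc=\sqrt3/(4\sqrt\pi)$. This gives \eqref{eq:super} and (P1). The mean number $g(\ell)$ of inner vertices is computed in \cite[Section 2.5]{BCK} and is of order $\ell^2$, which gives (P2).

For (P3) and (P4) it is enough to consider zero labels, because other labels change the heights by at most $1$. Let $P_r$ be the length of the cycle at height $r$ which separates the boundary from infinity in the UIPT of the $p$-gon. We need two known facts.

First, the explicit formulas of \cite[Section 2.5]{BCK} show that the cycle martingale is built on a constant multiple of the function $\ell g(\ell)$. The change of measure in \cite[Section 2.4]{BCK} thus reads
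$$\E^{(p)}\Big[\sum_iL_i(r)\,g(L_i(r))\,\Phi(L_i(r))\Big]=p\,g(p)\,\E[\Phi(P_r)]\qquad\text{for }\Phi\ge0.$$
Second, Krikun's skeleton decomposition, in the form of \cite[Section 2]{CLG}, gives
$$\P(P_r=k)=\frac{\theta_k}{\theta_p}\,[x^p]\Big(1-\big(r+(1-x)^{-1/2}\big)^{-2}\Big)^k,\qquad\theta_k=4^{-k}\binom{2k}k\asymp k^{-1/2}.$$
Take $\Phi(k)=1/k$, and use $\sum_{k\ge1}\theta_kz^k/k=2\log\frac2{1+\sqrt{1-z}}$. We get
\begin{align*}
\frac{\E^{(p)}[V((r,\infty))]}{g(p)}=p\,\E[1/P_r]&=-\frac{2p}{\theta_p}\int_r^{r+1}[x^p]\frac1{s+(1-x)^{-1/2}}\,\dd s\\
&=\frac{2p}{\pi\theta_p}\int_r^{r+1}\dd s\int_0^\infty\frac{\sqrt z}{1+s^2z}\,\frac{\dd z}{(1+z)^{p+1}},
\end{align*}
where the last step is Cauchy's formula along the cut $[1,\infty)$.

Since $\int_0^\infty z^{-1/2}(1+z)^{-p-1}\dd z=\pi\theta_p$, this quantity is at most $2p/(r(r+1))$, which proves (P3). Next, $|\partial_s(\sqrt z/(1+s^2z))|\le z$. So for $p\ge2$, its values at $r$ and $r+1$ differ by at most $2/(\pi\theta_p(p-1))\le Cp^{-1/2}$. Hence $\E^{(p)}[V(I)]\le Cp^2\min(1,s/\sqrt p)$, which proves (P4).

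\subsection{Proof of Theorem \ref{thm:height}}

For integers $r\ge1$, set
$$\Pi(r)=\sup_{|\lambda|\ge1}|\lambda|^{-3}\,\P_\lambda\big(\Ht\ge h(\lambda)+r\big)\le1 .$$
If the height reaches $h+2r$, it does so inside one of the holes $x$ at height $h+r$. By the branching property, (P2) and (P3),
\begin{align*}
\P_\lambda(\Ht\ge h+2r)&\le\E_\lambda\Big[\sum_x\min\big(1,\Pi(r)|x|^3\big)\Big]\le\Pi(r)^{2/3}\,\E_\lambda\Big[\sum_x|x|^2\Big]\\
&\le C\,\Pi(r)^{2/3}\,\E_\lambda\big[V([h+r,\infty))\big]\le C\,\Pi(r)^{2/3}\,\ell^3r^{-2}.
\end{align*}
Thus $a_n=2^{6n}\Pi(2^n)$ satisfies $a_{n+1}\le Ca_n^{2/3}$, and is bounded. Since $\Pi$ is nonincreasing, $\Pi(r)\le Cr^{-6}$ for all $r\geq1$. \qed

\subsection{Volume estimates}

Fix $a\in(3/2,2)$ and set $\beta=4-2a$, so that the bound in (P4) is $Cs^\beta\ell^a$. Let $\mathcal T_N$ be the set of holes whose perimeter, and that of all their ancestors, lies in $[1,N]$. Let $V_N(I)$ count the vertices with height in $I$ which are recorded when peeling these holes.

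\begin{lemma}\label{lem:moments}
For every integer $m\ge1$, every state with $1\le\ell\le N$ and every interval $I$ of length $s\ge1$,
$$\E_\lambda[V_N(I)^m]\le C_m\,s^{\beta m}\,\ell^aN^{a(m-1)}.$$
\end{lemma}

\begin{proof}
The case $m=1$ is (P4), and we argue by induction. For $x\in\mathcal T_N$, let $F_x$ be the contribution to $V_N(I)$ of $x$ and its descendants. Write $F_x=n_x+F_{x1}+F_{x2}$, where $n_x\le2$ is the contribution of $x$ itself, and $F_{xi}=0$ if the child $xi$ is absent from $\mathcal T_N$. By telescoping,
$$V_N(I)^m=\sum_{x\in\mathcal T_N}\big(F_x^m-F_{x1}^m-F_{x2}^m\big)\le C_m\sum_{x\in\mathcal T_N}\Big(\sum_{i=1}^{m-1}F_{x1}^iF_{x2}^{m-i}+n_x\big(1+F_{x1}^{m-1}+F_{x2}^{m-1}\big)\Big).$$
Given their states, the two children evolve independently. By the induction hypothesis, (P1) and (P2), the conditional expectation of the term indexed by $x$ is at most
$$C_ms^{\beta m}N^{a(m-2)}|x|^a\Big(1+\sum_{1\le j\le|x|}j^{a-5/2}\Big)\le C_ms^{\beta m}N^{a(m-2)}|x|^{2a-3/2}\le C_ms^{\beta m}N^{am-5/2}|x| .$$
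Sum over $x$ using \eqref{eq:super}, and note that $(\ell/N)^{5/2}\le(\ell/N)^a$.
\end{proof}

\begin{lemma}\label{lem:lower}
There are $K_0\geq1$ and $c_0>0$ such that, for every state of perimeter $\ell\ge1$,
$$\P_\lambda\big(V([h,h+K_0\sqrt\ell])\ge c_0\ell^2\big)\ge c_0.$$
\end{lemma}

\begin{proof}
Take $I=[h,h+K_0\sqrt\ell]$ and $N=K_0\ell$. A vertex missed by $V_N(I)$ is either too high or recorded inside a hole of the line where the perimeter first exceeds $N$. By (P2), (P3) and \eqref{eq:super},
$$\E_\lambda[V_N(I)]\ge g(\ell)-C\ell^2K_0^{-2}-CN^{-1/2}\ell^{5/2}\ge g(\ell)/2$$
if $K_0$ is large. For this $K_0$, Lemma~\ref{lem:moments} gives $\E_\lambda[V_N(I)^2]\le C\ell^4$. The Paley--Zygmund inequality concludes the proof.
\end{proof}

\subsection{Mass of the small cycles}

\begin{proposition}\label{prop:tight}
For every $\gamma>3/2$, the variables $p^{-1}\sup_{r\ge0}\|\LL^{(p)}(r)\|_\gamma$, $p\geq1$, are tight.
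\end{proposition}

\begin{proof}
Choose $3/2<a<a'<\gamma$ with $a<2$, and an integer $m$ with $m(a'-a)>1/2$. For $K\ge1$, let $\mathcal G$ be the event that all perimeters in $\mathcal T$ are at most $Kp$ and that $\Ht\le K\sqrt p$. By \eqref{eq:super} and Theorem~\ref{thm:height}, $\P^{(p)}(\mathcal G^c)\le CK^{-5/2}$.

Let $k$ range over the powers of $2$ in $[1,Kp]$, and let $N_k(r)$ be the number of cycles at height $r$ with length in $[k,2k)$. For $\Lambda>0$, set
$$\rho=\inf\big\{r\ge0:\ N_k(r)\ge\Lambda(p/k)^{a'}\text{ for some }k\big\}.$$
This is a stopping time for the exploration by heights. Condition on the exploration up to height $\rho<\infty$, choose such a $k$, and set $s_k=K_0\sqrt{2k}$. By Lemma~\ref{lem:lower}, each of the $N_k(\rho)$ holes has probability at least $c_0$ of containing $c_0k^2$ recorded vertices with heights in $[\rho,\rho+s_k]$. So with probability at least $c_0/2$, a proportion at least $c_0/2$ of them do, and then
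$$V([\rho,\rho+s_k])\ge\tfrac12c_0^2\,\Lambda\,k^2(p/k)^{a'}.$$

On $\mathcal G$ we have $V=V_{Kp}$, and $[\rho,\rho+s_k]$ lies in one of the intervals $I=[is_k,(i+2)s_k]$ with $0\le i\le K\sqrt p/s_k$. There are at most $C_K(p/k)^{1/2}$ such intervals. Since $\beta/2=2-a$, Lemma~\ref{lem:moments} gives for each of them
$$\E^{(p)}[V_{Kp}(I)^m]\le C_K\big(k^2(p/k)^a\big)^m.$$
By Markov's inequality and a union bound,
$$\frac{c_0}2\,\P^{(p)}(\rho<\infty)\le\P^{(p)}(\mathcal G^c)+C_K\Lambda^{-m}\sum_k(k/p)^{m(a'-a)-1/2}\le CK^{-5/2}+C_K\Lambda^{-m}.$$
This is small, uniformly in $p$, if we take first $K$ and then $\Lambda$ large. On $\mathcal G\cap\{\rho=\infty\}$ we have, for all $r$,
$$\sum_i(L_i(r)/p)^\gamma\le2^\gamma\Lambda\sum_k(k/p)^{\gamma-a'}\le C_K\Lambda.\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The convergence holds in $\ell^\downarrow_\infty$. This is Proposition~\ref{prop:sup} for generic critical weights, and follows from \cite[Theorem 1]{BCK} for the triangulation model.

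Fix $3/2<\gamma'<\gamma$. By Proposition~\ref{prop:tight} and Skorokhod's representation theorem, every subsequence has a further subsequence along which we may assume two things almost surely: the convergence in $\ell_\infty^\downarrow$ holds, and $p^{-1}\sup_r\|\LL^{(p)}(r)\|_{\gamma'}$ stays bounded. By Fatou's lemma, $\sup_t\|\X(t)\|_{\gamma'}<\infty$ as well. Now
$$\|\mathbf x-\mathbf y\|_\gamma^\gamma\le\|\mathbf x-\mathbf y\|_\infty^{\gamma-\gamma'}\,\|\mathbf x-\mathbf y\|_{\gamma'}^{\gamma'}.$$
This shows that $\X$ is c\`adl\`ag in $\ell^\downarrow_\gamma$. It also shows that the time changes which realize the $J_1$ convergence in $\ell_\infty^\downarrow$ realize it in $\ell^\downarrow_\gamma$. \qed

\subsection{Other models}

We have not treated type II triangulations, which are also mentioned in \cite[Section 5.4]{BCK}, nor the dual distance. We have also left out the weights for which the face degrees have infinite variance but remain in the domain of attraction of the Gaussian law. Finally, Theorem~\ref{thm:main} concerns the lengths alone, and we do not claim a joint convergence with the map towards the Brownian disk.

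\end{document}
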